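\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the global rigidity of random graphs in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally rigid in $\R$ if every injective placement of its vertices on the line is determined, up to isometry, by the edge lengths. Montgomery, Nenadov, Portier and Szab\'o proved that, with high probability, the random graph process has this property once its minimum degree is~$2$. We give a simpler proof, which consists of an observation about level sets and two union bounds. The only result on random graphs that it quotes is the classical threshold for the minimum degree.
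\end{abstract}

\section{Introduction}

Suppose that $n\ge 3$ distinct labelled points lie on the real line, and that we are told the distance between two of them whenever they form an edge of a graph $G$. For which $G$ does this always determine the points, up to translation and reflection? For generic points the answer is that $G$ must be $2$-connected. For arbitrary points no such simple answer should be expected, as Garamv\"olgyi~\cite{Gar} showed that the decision problem is co-NP-complete.

Random graphs behave much better. A vertex of degree $1$ can be reflected in its neighbor, so minimum degree $2$ is necessary, and Benjamini and Tzalik~\cite{BT} conjectured that in the random graph process it is typically also sufficient. Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} proved this for a point set that is fixed before the graph is drawn. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} proved the full conjecture, in which the points may depend on the graph.

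The proof in \cite{MNPS}, which to our knowledge is the only one available, compares two placements with the same edge lengths. It cuts each at its median, finds a large connected component in the bipartite graph between the common left half and the common right half, and shows that the placements agree on this component up to isometry. An expansion property then spreads the agreement to all vertices. The part of this property that depends on the exact hitting time is quoted from Lew, Nevo, Peled and Raz~\cite[Proposition~2.3]{LNPR}, who prove it by separate estimates for large and small sets.

\subsection{New results}

\paragraph{Terminology.}
The \emph{random graph process} $(G_m)_{m\ge0}$ inserts the pairs of $[n]$ as edges one at a time, in a uniformly random order. We write $\tau$ for the first $m$ with $\delta(G_m)\ge2$. A graph $G$ is \emph{globally rigid in $\R$} if, for all injective $f,g\colon V(G)\to\R$, the equality $|f(x)-f(y)|=|g(x)-g(y)|$ holds for all pairs $x,y$ whenever it holds for all edges $xy$. No genericity is assumed. Logarithms are natural, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

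\medskip
We give a new proof of the main theorem of \cite{MNPS}.

\begin{theorem}[{\cite[Theorem 1.2]{MNPS}}]\label{thm:main}
W.h.p.\ the graph $G_\tau$ is globally rigid in $\R$.
\end{theorem}

If $f$ and $g$ give the same edge lengths, then every edge lies in a level set of $f-g$ or of $f+g$. The main point is that we may now forget the geometry. There are at most $n^{2n}$ pairs of partitions of $[n]$, and this is too few for any pair with small parts to cover the edges of $G_\tau$. Hence some level set is large. This count replaces the median argument. A single sum over trees then gives the expansion property for all set sizes at once, so neither the lemmas of \cite{MNPS} nor the proposition of \cite{LNPR} is needed.

Several ingredients are borrowed. The plan of finding a large set of agreement and then extending it, together with property~\ref{P2} below, comes from \cite{MNPS} and has a generic counterpart in \cite{LNPR}. Sorting the edges by sign underlies Garamv\"olgyi's characterization of global rigidity by edge colorings~\cite{Gar}. The closest argument to ours is that of Zakharov~\cite[Section~2]{Zak}, who reconstructs a fixed point set from a random $17$-regular graph. He finds a large set of agreement by applying the expander mixing lemma to the edges of the more frequent sign, and then uses the midpoint observation below and a union bound over connected sets. Counting vertex partitions is also among the tools of his paper. Finally, we sandwich $G_\tau$ between two binomial random graphs as in \cite{LNPR}, and we count trees as in the textbook proof of the connectivity threshold.

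Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. The proof never uses the order of $\R$, and in Section~\ref{sec:open} we note that it therefore also gives the hitting time for global rigidity on the circle.

\section{A criterion for global rigidity}\label{sec:proof}

Throughout, let $\eps=1/1000$. The following lemma is the only place where distances appear.

\begin{lemma}\label{lem:criterion}
A graph $G$ on $[n]$ is globally rigid in $\R$ if it has the following two properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} For any two partitions of $[n]$ into parts of size at most $\eps n$, some edge of $G$ lies within no part of either partition.
\item\label{P2} Whenever $U\subsetneq[n]$ and $|U|>\eps n$, some vertex outside $U$ has at least two neighbors in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f,g\colon[n]\to\R$ be injective, with $f(x)-f(y)=\pm\bigl(g(x)-g(y)\bigr)$ for each edge $xy$. Then each edge lies within a level set of $f-g$ or of $f+g$. By \ref{P1}, one of these level sets, say $U$, has more than $\eps n$ elements. Replacing $g$ by $b+g$ or $b-g$ for a suitable $b\in\R$, which changes no distances, we may assume that $U=\{u: f(u)=g(u)\}$.

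If $v\notin U$ has a neighbor $u\in U$, then the point $f(u)=g(u)$ is equidistant from the distinct points $f(v)$ and $g(v)$, so it is their midpoint. As $f$ is injective, $v$ has at most one such neighbor. By \ref{P2} we get $U=[n]$, that is, $f=g$.
\end{proof}

\subsection{Application to the random graph process}

Generate the process by giving the pairs of $[n]$ independent uniform weights in $[0,1]$ and inserting them in order of increasing weight. Put
\[
p=\frac{\log n}{n}\qquad\text{and}\qquad m=\Bigl\lceil \tfrac13 n\log n\Bigr\rceil ,
\]
and let $G^-\sim G(n,p)$ and $G^+\sim G(n,2p)$ consist of the pairs of weight at most $p$ and at most $2p$, respectively.

We use the following theorem of Erd\H os and R\'enyi~\cite{ER} (see also \cite[Chapter~3]{Bol}). If $k\ge1$ is fixed and $nq=\log n+(k-1)\log\log n+c_n$, then the probability that $\delta(G(n,q))\ge k$ tends to $0$ if $c_n\to-\infty$, and to $1$ if $c_n\to\infty$. Thus w.h.p.\ $\delta(G^-)<2\le\delta(G^+)$. The number of edges of $G^-$ is binomial with mean $\frac12(n-1)\log n$, so w.h.p.\ it is at least $m$. Therefore, w.h.p.,
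\begin{equation}\label{eq:sandwich}
G_m\subseteq G^-\subseteq G_\tau\subseteq G^+ .
\end{equation}

Each of the two properties now takes one union bound.

\begin{lemma}\label{lem:partitions}
W.h.p.\ $G_m$ satisfies \ref{P1}.
\end{lemma}

\begin{proof}
Fix two partitions into parts of size at most $\eps n$. Each vertex shares a part with at most $2(\eps n-1)\le (n-1)/500$ others, so at most a $1/500$ fraction of all pairs lie within a part. The probability that all $m$ edges of $G_m$ do so is at most $500^{-m}$. There are at most $n^n$ partitions of $[n]$, so \ref{P1} fails with probability at most $n^{2n}\,500^{-m}$. This tends to $0$ because $\log 500>6$.
\end{proof}

Call a set $S\subseteq[n]$ \emph{bad} if $2\le|S|\le(1-\eps)n$, the graph $G^+[S]$ is connected, and in $G^-$ each vertex of $S$ has at most one neighbor outside $S$.

\begin{lemma}\label{lem:bad}
W.h.p.\ there is no bad set.
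\end{lemma}

\begin{proof}
Let $n$ be large and fix a set $S$ of size $s$, where $2\le s\le(1-\eps)n$. By Cayley's formula, $G^+[S]$ is connected with probability at most $s^{s-2}(2p)^{s-1}$. A given vertex of $S$ has at most one $G^-$-neighbor outside $S$ with probability at most
\begin{equation}\label{eq:vertex}
(1+np)(1-p)^{n-s-1}\le 2n^{s/n-1}\log n .
\end{equation}
These $s+1$ events depend on disjoint sets of pairs, so they are independent. Using $\binom ns s^{s-2}\le(en)^s$ and $1/(2p)\le n$, the expected number of bad sets of size $s$ is at most
\[
\binom ns s^{s-2}(2p)^{s-1}\bigl(2n^{s/n-1}\log n\bigr)^s
\le\Bigl(4e\,n^{1/s+s/n-1}\log^2 n\Bigr)^s .
\]
The convex function $1/s+s/n$ is at most $1-\eps/2$ at both ends of the interval $[2,(1-\eps)n]$, and hence on all of it. So the expected number of bad sets is at most $\sum_{s\ge2}\bigl(4e\,n^{-\eps/2}\log^2n\bigr)^s=o(1)$.
\end{proof}

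\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:sandwich} and the conclusions of Lemmas~\ref{lem:partitions} and~\ref{lem:bad}, all of which hold w.h.p. Then $G_\tau$ inherits \ref{P1} from $G_m$. Suppose that a set $U$ violates \ref{P2} in $G_\tau$, and let $S$ be the vertex set of a component of $G_\tau-U$, so that $|S|\le(1-\eps)n$. Every edge of $G_\tau$ leaving $S$ ends in $U$, so each vertex of $S$ has at most one neighbor outside $S$. As $\delta(G_\tau)\ge2$, this forces $|S|\ge2$. By \eqref{eq:sandwich} the set $S$ is bad, a contradiction. Hence \ref{P2} holds too, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Remarks and open problems}\label{sec:open}

\paragraph{The circle.}
Global rigidity can be defined in the same way on the circle $\R/\Z$ with the arc-length metric, a setting also considered in \cite{BT}. There is no left or right half here, but the proof above still applies. Let $\tau_3$ be the first time at which the process has minimum degree at least $3$.

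\begin{theorem}\label{thm:circle}
W.h.p.\ the first graph in the process that is globally rigid in $\R/\Z$ is $G_{\tau_3}$.
\end{theorem}

\begin{proof}
Two pairs of points of $\R/\Z$ are equally far apart exactly when their differences agree up to sign. The only change in the proof of Lemma~\ref{lem:criterion} is that the midpoint equation $2f(u)=f(v)+g(v)$ now has two solutions for $f(u)$. It therefore suffices to verify \ref{P1}, and \ref{P2} with three neighbors in place of two. By the Erd\H os--R\'enyi theorem with $k=3$, the inclusions \eqref{eq:sandwich} hold w.h.p.\ for $G_{\tau_3}$, which gives \ref{P1}. Now allow each vertex of a bad set two neighbors outside it. The bound \eqref{eq:vertex} becomes $2n^{s/n-1}\log^2n$, and the sum in Lemma~\ref{lem:bad} is still $o(1)$. The modified \ref{P2} follows as before, with $\delta(G_{\tau_3})\ge3$ forcing $|S|\ge2$.

Conversely, let $n\ge4$ and let $v$ have degree at most $2$. Place its neighbors at distinct points of $\{0,1/2\}$, and its non-neighbors at distinct points of $(0,1/4)$. Moving $v$ from $1/4$ to $-1/4$ preserves all edge lengths, but changes the distance from $v$ to each non-neighbor.
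\end{proof}

\paragraph{Sparser graphs.}
The count in Lemma~\ref{lem:partitions}, as it stands, needs on the order of $n\log n$ edges, and we have not revisited the results of \cite{MNPS} on $G(n,C/n)$. Our argument also leaves untouched their conjecture that a random $4$-regular graph is w.h.p.\ globally rigid in $\R$. It would be interesting to know whether a finer count of pairs of partitions can settle it.

\end{document}
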